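\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\tS}{\mathtt{S}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\tJ}{\mathtt{J}}
\newcommand{\tI}{\mathtt{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\spl}{\mathcal{S}}
\newcommand{\hspl}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Generic splines encode general fat points]{Splines on generic tetrahedral vertex stars encode all general fat points in the plane}
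\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finding the dimension of $C^r$ splines of large degree on generic tetrahedral partitions, for all $r$, is at least as hard as the interpolation problem addressed by the Segre--Harbourne--Gimigliano--Hirschowitz conjecture. Let $\calL$ be the space of ternary forms of any given degree with any given multiplicities at general points. We construct two closed vertex stars, related by one flip and with the same edge valences, whose generic spline spaces differ in dimension by exactly $\dim\calL$ in every large degree. The whole difference comes from homogeneous splines of a single degree near $9r/5$. There is a similar statement for planar triangulations. We also give small counterexamples to two formulas for the generic dimension that DiPasquale and Villamizar posed as questions.
\end{abstract}

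\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial partition of a region in the plane or in space. The splines $\spl^r_d(\Delta)$ are the functions of class $C^r$ that agree on each cell with a polynomial of degree at most $d$. They are basic tools in approximation theory and the finite element method~\cite{LS}, and the first thing one wants to know about them is their dimension.

For planar triangulations, Schumaker's lower bound~\cite{Sch} is the dimension when $d\ge 3r+2$~\cite{Hong}, and by recent work of Wu and Deng also when $d=3r+1$~\cite{WD3}. In lower degree special vertex positions can raise the dimension~\cite{YS,WD1}, so it is customary to ask for the dimension when the vertices are \emph{generic}. This depends only on the combinatorics of $\Delta$. In the plane it is known for $r=1$~\cite{Bil}, and for $r=2$ and $d\ge5$~\cite{WD2}. For tetrahedral partitions it was found by Alfeld, Schumaker, and Whiteley for $r=1$ and $d\ge 8$~\cite{ASW}. Extending their result to all $r$, even for $d\gg0$, is a central open problem.

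The difficulty is located at the vertices~\cite{ASW,DV2}. A \emph{closed vertex star} is a tetrahedral complex whose tetrahedra all contain, and together surround, a vertex $\gamma$ at the origin. For such a complex $\spl^r_d(\Delta)=\bigoplus_{k\le d}\hspl^r_k(\Delta)$, where $\hspl^r_k(\Delta)$ consists of the splines that are homogeneous of degree $k$. Alfeld, Neamtu, and Schumaker~\cite{ANS} gave a formula $\LB(\Delta,k,r)$ for $\dim\hspl^r_k(\Delta)$ when $k\ge 3r+2$. For generic $\Delta$ it depends only on the \emph{valences} of the interior edges, that is, the numbers of two-faces containing them. DiPasquale and Villamizar~\cite{DV} proved that, on a generic closed star with at least six interior edges, this formula is a lower bound for $k>(3r+1)/2$. Building on Whiteley~\cite{Wh}, they also proved that all splines of smaller degree are polynomials. They asked whether the generic dimension for $k>(3r+1)/2$ is always $\max\{\binom{k+2}{2},\LB(\Delta,k,r)\}$. A positive answer would give a closed formula in every degree.

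We show that the generic dimension is much more complicated. Write $\calL(D;m_1,\ldots,m_n)$ for the vector space of ternary forms of degree $D$ with multiplicity at least $m_i$ at the $i$th of $n$ general points of $\Proj^2$. Its dimension is predicted by the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture; see~\cite[Section~9]{CH}. Nagata's conjecture, a consequence of SHGH, has recently been proved~\cite{OAI,Tev}, but to our knowledge SHGH itself is open.

\begin{theorem}[Fat points from a flip]\label{thm:main}
Let $D,n\ge0$ and $1\le m_1,\ldots,m_n\le D$, and put $\calL=\calL(D;m_1,\ldots,m_n)$. Suppose that
\begin{equation}\label{eq:window}
\frac{9r+5}{5}\le d\le \frac{29r+9}{16}\qquad\text{and}\qquad d\le 2r-2D.
\end{equation}
Then there are generic closed vertex stars $\Delta$ and $\Delta'$ with the same list of edge valences, whose links differ by the flip of one edge, such that
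\[
\dim\hspl^r_k(\Delta)-\dim\hspl^r_k(\Delta')=
\begin{cases}\dim\calL & k=d,\\ 0& k\ne d.\end{cases}
\]
In particular, $\dim\spl^r_k(\Delta)-\dim\spl^r_k(\Delta')=\dim\calL$ for every $k\ge d$.
\end{theorem}

Condition~\eqref{eq:window} holds for every $r\ge\max\{99,10D+5\}$ with $d=2r+1-\lfloor r/5\rfloor$. The stars are explicit and can be chosen of size polynomial in $D+n$ (Remark~\ref{rem:size}). There is also a planar version (Remark~\ref{rem:planar}). The following is immediate; its second part is the case $D=n=0$.

\begin{corollary}\label{cor:main}
The large-degree dimensions of splines on generic closed vertex stars determine the Hilbert function of every scheme of general fat points in $\Proj^2$. For each fixed $r\ge99$, these dimensions are not a function of the face numbers and edge valences.
\end{corollary}

A connection of this kind has been anticipated. Schenck remarks in~\cite[Section~5.3]{S16} that the constant term of the Hilbert polynomial of generic tetrahedral splines would settle SHGH. His reason is that the ideal $\tJ(\gamma)$, generated by the $(r+1)$st powers of the planes at $\gamma$, is dual to an ideal of fat points. We know of no earlier proof of such a reduction, and $\tJ(\gamma)$ does not supply one. The dual points are not general, since each interior edge forces at least three of them onto a line. Moreover, by~\cite{DV}, on a generic closed star $\tJ(\gamma)$ contains all forms in every degree where a non-polynomial homogeneous spline can exist. The fat points in Theorem~\ref{thm:main} come instead from the homology of the Billera--Schenck--Stillman complex~\cite{Bil,SS}.

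The proof uses two opposite phenomena, which occur together in the range~\eqref{eq:window}. Above $9r/5$, a large planar graph can imitate a single edge across which \emph{any} prescribed smoothness between $r$ and $d-1$ is imposed (Proposition~\ref{prop:bars}). This lets us build a polygonal subdivision that encodes $\calL$. Below $29r/16$, its polygons can be triangulated without creating any new spline. That is our second theorem.

\begin{theorem}[Triangulations with only polynomial splines]\label{thm:solid}
Suppose $r\ge4$ and $16d\le 29r+9$. For every $n\ge3$ there is a triangulation $\Omega_n$ of the $n$-gon such that $\dim\spl^r_d(\Omega_n)=\binom{d+2}{2}$ for generic vertex positions. It has no chord, and each boundary vertex lies on exactly three interior edges.
\end{theorem}

Here a \emph{chord} is an interior edge joining two boundary vertices. Whiteley's theorem~\cite{Wh} gives the same dimension for all generic triangulations of a triangle, in the smaller range $d\le(3r+1)/2$.

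Section~\ref{sec:background} fixes notation. In Sections~\ref{sec:connectors} and~\ref{sec:panels} we construct the graphs that imitate edges. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} using Theorem~\ref{thm:solid}, whose proof in Section~\ref{sec:solid} depends only on Section~\ref{sec:background}. Section~\ref{sec:examples} contains examples, including negative answers to Questions~7.1 and~7.2 of~\cite{DV} with $r=6$. We close with some questions in Section~\ref{sec:concluding}.

\section{Background and smoothing cofactors}\label{sec:background}

Put $\tS=\R[x,y,z]$ and $q=r+1$. We use the method of smoothing cofactors, in the language suggested by Whiteley's analogy with the statics of frameworks~\cite{Wh}.

A \emph{placement} of a finite simple graph assigns a point of the real projective plane to each vertex, with adjacent vertices at different points. It is \emph{generic} if the affine coordinates of the points are algebraically independent over $\mathbb{Q}$. A matrix of polynomials over $\mathbb{Q}$ in these coordinates has its largest rank at generic placements. Outside Section~\ref{sec:solid}, placements are generic unless we say otherwise. We write $\ell_{uv}$ for a linear form vanishing at $u$ and $v$, and $\fm_v$ for the ideal of $v$. We put
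\[
E_{uv}=\langle\ell_{uv}^q\rangle\qquad\text{and}\qquad M_v=\fm_v^q .
\]

\begin{definition}
A \emph{flow} of degree $k$ assigns forms $h_{uv}=-h_{vu}\in(E_{uv})_k$ to the edges. Its \emph{load} at $v$ is $\sum_u h_{vu}\in M_v$. The flow is \emph{balanced} at $v$ if this load is zero.
\end{definition}

The loads of a flow sum to zero. Multiplication by a linear form embeds the flows of degree $k$ in those of degree $k+1$. If $k<2q$, no nonzero form of degree $k$ is divisible by the $q$th powers of two distinct lines. In such degrees, a flow that is balanced at a vertex with just two edges, not collinear, vanishes on both.

The link of a closed vertex star $\Delta$ is a triangulated sphere, and the interior edges of $\Delta$ give a placement of its graph. By Steinitz's theorem every triangulated sphere arises in this way, and by perturbing we may take the placement generic. Recording the jumps of a spline across interior faces gives the following standard description~\cite{Bil,SS}; see~\cite[Section~2]{DV}.

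\begin{proposition}\label{prop:flows}
For a closed vertex star, $\hspl^r_k(\Delta)/\tS_k$ is isomorphic to the space of flows of degree $k$ on the link that are balanced everywhere. For a planar triangulated disk, $\spl^r_k(\Delta)$ modulo polynomials is isomorphic to the space of flows of degree $k$ on the interior edges that are balanced at the interior vertices.
\end{proposition}

The ring $\tR=\R[X,Y,Z]$ acts on $\tS$ by differentiation, making $\tR_k$ the dual of $\tS_k$. A point $v$ gives a linear form $L_v\in\tR$, the derivative in direction $v$. A linear form $\ell\in\tS$ gives a point $P_\ell$ of the dual plane. We need two instances of apolarity~\cite{EI}, both evident on monomials:
\begin{equation}\label{eq:apolar}
\bigl((\fm_v^{k+1-e})_k\bigr)^\perp=L_v^e\,\tR_{k-e},\qquad
\bigl(\langle\ell^{k+1-m}\rangle_k\bigr)^\perp=\{F\in\tR_k:\operatorname{mult}_{P_\ell}F\ge m\}.
\end{equation}
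In two variables, apolarity and Hermite interpolation give the next lemma. We write $[t]_+=\max\{t,0\}$.

\begin{lemma}[Geramita--Schenck~\cite{GS}]\label{lem:binary}
Let $\ell_1,\ldots,\ell_t$ be pairwise independent linear forms in two variables. In degree $j$ the ideal $\langle\ell_1^{n_1},\ldots,\ell_t^{n_t}\rangle$ has dimension $\min\{j+1,\sum_i[j+1-n_i]_+\}$. In particular, the sum of the spaces $\langle\ell_i^{n_i}\rangle_j$ is direct if $\sum_i[j+1-n_i]_+\le j+1$.
\end{lemma}

We apply this to lines through a point $v$, which we may take to be $[1:0:0]$. An ideal generated by forms in $y,z$ contains $h$ if and only if it contains the coefficient of each power of $x$ in $h$. The coefficient of the highest power is the \emph{initial form} of $h$ at $v$, and its degree is the order of $h$ at $v$.

\section{Transmitting forms between two vertices}\label{sec:connectors}

\begin{definition}
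A \emph{connector} is a connected graph $\Gamma$ with two non-adjacent \emph{ends} $a,b$ such that $\Gamma$ together with the edge $ab$ is planar. We write $W(\Gamma)_k$ for the space of loads at $a$ of the flows of degree $k$ that are balanced away from $a$ and $b$.
\end{definition}

These spaces form an ideal $W(\Gamma)\subset M_a\cap M_b$. Joining connectors in parallel, by identifying their ends, gives a connector whose ideal is the sum of their ideals. Replacing an edge of a plane graph by a connector preserves planarity. When discussing a connector we use coordinates with $a=[1:0:0]$ and $b=[0:1:0]$, so that $\ell_{ab}=z$.

\begin{lemma}\label{lem:saturate}
Fix $k$, and let $\Gamma^*$ consist of $\dim\tS_k$ parallel copies of $\Gamma$. Then $W(\Gamma^*)_k$ is the span $Y$ of the spaces $W(\Gamma)_k$ over all generic placements with the given ends. This span has a basis of monomials. If it contains $x^iy^jz^{k-i-j}$, it contains $x^{i'}y^{j'}z^{k-i'-j'}$ for all $i'\le i$ and $j'\le j$.
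\end{lemma}

\begin{proof}
Keep $a,b$ fixed, and let $U$ be the open set of placements at which the balance equations have their largest rank. Over $U$ the solutions form a vector bundle, and generic placements are dense. So $Y$ is also the span over all of $U$. Since $U$ is stable under projective transformations fixing $a$ and $b$, so is $Y$. Stability under diagonal matrices gives the monomial basis. Stability under $x\mapsto x+z$ and $y\mapsto y+z$ gives the last claim.

Suppose the first few copies of $\Gamma$ together give $Y'\subsetneq Y$. The condition $W(\Gamma)_k\not\subset Y'$ defines a nonempty Zariski open subset of $U$, over the field generated by the coordinates used so far. The next copy is generic over that field, so it enlarges $Y'$. Hence $\dim\tS_k$ copies give $Y$.
\end{proof}

Let $C_N$ be the connector consisting of a path $w_0,w_1,\ldots,w_N$ and the edges $aw_i$ and $bw_i$ for $1\le i\le N$.

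\begin{lemma}\label{lem:chain}
Suppose $5k\ge9r+5$ and $N\ge1$, and put $s=k-r$. Every form in $(\fm_{w_N}^{2s-1})_k$ is the load at $w_N$ of a flow on $C_N$ that is balanced at $w_1,\ldots,w_{N-1}$.
\end{lemma}

\begin{proof}
Let $(F_1,\ldots,F_N)\in\tR_k^N$ annihilate the loads at $(w_1,\ldots,w_N)$ of all flows, and put $F_0=0$. Thus $F_i$ annihilates $E_{aw_i}$ and $E_{bw_i}$, and $F_i-F_{i-1}$ annihilates $E_{w_iw_{i-1}}$, all in degree $k$. Let $\rho_i$ be the least integer $\rho\ge r$ such that $F_i$ annihilates $(\fm_{w_i}^{\rho+1})_k$. Then $\rho_i\le k$ and $\rho_0=r$. By duality it suffices to show that $\rho_N\le 2s-2$.

Let $w_j$ be a neighbor of $w_i$ on the path, let $\ell$ be the line joining them, and put $n_j=\max\{q,\rho_i+\rho_j-k+1\}$. Take $w_i,w_j$ as coordinate points. A monomial of degree $k$ divisible by $\ell^{n_j}$ has orders at $w_i$ and $w_j$ whose sum is at least $k+n_j>\rho_i+\rho_j$. So one of $F_i,F_j$ annihilates it. They agree on it, so both do. Hence $F_i$ annihilates the degree $k$ part of the ideal generated by these powers $\ell^{n_j}$ together with $\ell_{aw_i}^q$ and $\ell_{bw_i}^q$. If $\rho_i>r$, this ideal cannot contain $\fm_{w_i}^{\rho_i}$, and Lemma~\ref{lem:binary} gives
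\begin{equation}\label{eq:orders}
2(\rho_i-r)+\sum_{j}\min\{\rho_i-r,\;k-\rho_j\}\le\rho_i\qquad(1\le i\le N).
\end{equation}
The sum is over the neighbors on the path. The inequality is trivial if $\rho_i=r$. Applying it at $w_{i+1}$ and keeping only the neighbor $w_i$, we find
\begin{equation}\label{eq:next}
\rho_{i+1}\le\max\{3r/2,\;\rho_i+2r-k\},\qquad\text{where } 2r-k<r/5.
\end{equation}

We claim that $\rho_i<7r/5$ for all $i<N$. (We may assume $r>0$; for $r=0$ the edges $aw_N$ and $bw_N$ already prove the lemma.) Otherwise $\rho_{i-1}<7r/5\le\rho_i$ for some $1\le i<N$. By~\eqref{eq:next}, $\rho_{i+1}<\rho_i+r/5$. In~\eqref{eq:orders} the term $j=i-1$ is then at least $2r/5$, and the term $j=i+1$ exceeds $8r/5-\rho_i$. So the left side exceeds $\rho_i$, a contradiction. A last use of~\eqref{eq:next} gives $\rho_N<8r/5\le2s-2$.
\end{proof}

\begin{proposition}\label{prop:full}
Suppose $(9r+5)/5\le d\le 2r$. There is a connector $\Gamma$ with $W(\Gamma)_k=(M_a\cap M_b)_k$ for every $k\ge d$.
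\end{proposition}

We call such a connector \emph{full}.

\begin{proof}
The ideal $M_a\cap M_b$ is generated by the monomials $(xy)^iz^{q-i}$ with $0\le i\le q$. All have degree at most $2r+1$ except $x^qy^q$, which is transmitted by a path of two edges with middle vertex $[0:0:1]$. Using parallel connection, it therefore suffices to treat one degree $k$ with $d\le k\le2r+1$.

Put $s=k-r$ and $\mu=2r+1-k\ge0$, so that $q=s+\mu$ and $k=2s+\mu-1$. Note that $2s-1\ge q$. The space $(M_a\cap M_b)_k$ is spanned by the monomials in which $x$ and $y$ have exponent less than $s$. By Lemma~\ref{lem:saturate}, we need only a connector, a generic placement, and an element of $W(\Gamma)_k$ in which the monomial
\[
\mathbf{m}=x^{s-1}y^{s-1}z^{\mu+1}
\]
has a nonzero coefficient.

Let $V_N\subset\tS_k$ be the space of loads at $w_0$ of flows on $C_N$ balanced at $w_1,\ldots,w_N$. Since $C_N\subset C_{N+1}$, we have $V_N\subset V_{N+1}$. So $V_N=V_{N+1}$ for some $1\le N\le\dim\tS_k+1$. Fix the placement of $C_N$. By comparing dimensions, the equality holds for every generic position of $w_{N+1}$. Choose coordinates so that $w_N=[0:0:1]$ and $[1:1:1]$ is such a position. Then so is $w_{N+1}=[T:T:1]$ for every positive integer $T$.

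We use integrals of the kind that Bandlow and Musiker~\cite{BM} use for quasi-invariants. Put
\[
\omega=(t-x)^{s-1}(t-y)^{s-1}(t-Tz)^\mu\,dt,\qquad
h_a=\int_y^{Tz}\omega,\quad h_b=\int_{Tz}^x\omega,\quad h_w=\int_x^y\omega .
\]
These are forms of degree $k$ with sum zero. They are divisible by $(y-Tz)^q$, $(x-Tz)^q$, and $(x-y)^{2s-1}$, respectively. So they define a flow on the three edges at $w_{N+1}$, balanced at $w_{N+1}$, with loads $h_a,h_b,h_w$ at $a,b,w_N$. The coefficient of $x^{s-1}$ in $h_a$ is a nonzero constant times $(y-Tz)^q$. Hence $\mathbf m$ has coefficient $cT^{\mu+1}$ in $h_a$, with $c\neq0$ independent of $T$. On the other hand $h_w=O(T^\mu)$ as $T\to\infty$.

We make two corrections. As $h_w\in\fm_{w_N}^{2s-1}$, Lemma~\ref{lem:chain} lets us add a flow on $C_N$ so that the result is balanced at $w_1,\ldots,w_{N+1}$. Its load at $w_0$ lies in $V_{N+1}=V_N$. So we can cancel that load by a second flow on $C_N$, balanced at $w_1,\ldots,w_N$. Each correction can be chosen as a linear function, independent of $T$, of the load it cancels. Thus both are $O(T^\mu)$. The final flow on $C_{N+1}$ is balanced away from $a,b$. In its load at $a$ the coefficient of $\mathbf m$ is $cT^{\mu+1}+O(T^\mu)$, which is nonzero for large $T$.
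\end{proof}

\section{Duality: panels and powers of linear forms}\label{sec:panels}

Throughout this section $(9r+5)/5\le d\le2r$. We put $s_k=k-r$ and $\mu_k=2r+1-k$, and abbreviate $s=s_d$ and $\mu=\mu_d\ge1$. Then $q=s+\mu$ and $d=2s+\mu-1$, and $s_k>4\mu_k$ for $k\ge d$.

A set $X$ of vertices of a graph is \emph{rigid in degree $k$} if every family $h_v\in(M_v)_k$, $v\in X$, with sum zero is the family of loads of a flow balanced off $X$. A \emph{motion} assigns $F_v\in\tR_k$ to each vertex so that $F_u-F_v$ annihilates $(E_{uv})_k$ for each edge $uv$. The motions form the annihilator of the loads of flows. By~\eqref{eq:apolar}, $X$ is rigid exactly when for every motion there is an $F\in\tR_k$ with
\begin{equation}\label{eq:rigid}
F_v\equiv F \pmod{L_v^{s_k}}\qquad\text{for all } v\in X.
\end{equation}

Define plane graphs with outer cycles of length $3,4,5,\ldots$ as follows. Begin with a triangle. Given consecutive outer vertices $v_1,u,v_2$, add two vertices $v_3,v_4$ and the triangles $uv_2v_3$, $uv_3v_4$, $uv_4v_1$. This lengthens the outer cycle by one. A \emph{panel} is obtained from one of these graphs by replacing every edge with a full connector. The vertices of the outer cycle are its \emph{ports}. We always take panels with as many ports as we need, and we make attachments to them in a non-crossing order.

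\begin{lemma}\label{lem:panel}
The ports of a panel are rigid in every degree $k\ge d$.
\end{lemma}

\begin{proof}
We prove that all vertices of the underlying plane graph form a rigid set. For the triangle, take its vertices as coordinate points, so that the three ideals $M_v$ are monomial. Working one monomial at a time, a family of loads with sum zero is a sum of families $(h,-h)$ on pairs $u,v$ with $h\in M_u\cap M_v$. The full connectors realize these.

In the inductive step, the old vertices and the three new triangles are four rigid sets arranged cyclically around $u$. A motion gives a form $F$ as in~\eqref{eq:rigid} for each of them, and we must show that the four forms agree. The two sets sharing $u$ and $v_i$ have forms that differ by $L_u^{s_k}L_{v_i}^{s_k}G_i$, with $\deg G_i=\mu_k-1$. If $\mu_k\le0$ we are done. Otherwise, with suitable signs,
\[
\textstyle\sum_{i=1}^4L_{v_i}^{s_k}G_i=0.
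\]
For $j=2,3,4$ choose a directional derivative $\theta_j$ on $\tR$ that annihilates $L_{v_j}$ but not $L_{v_1}$. The operator $(\theta_2\theta_3\theta_4)^{\mu_k}$ annihilates the last three terms. If a nonzero form is divisible by $L_{v_1}$, then $\theta_j$ lowers the exact power of $L_{v_1}$ dividing it by one. As $s_k\ge3\mu_k$, the operator annihilates the first term only if $G_1=0$. The same argument applies to each $G_i$.
\end{proof}

For $1\le e\le s$ put $M_v(e)=(\fm_v^{d+1-e})_d$. Thus $M_v(s)=(M_v)_d$, and $M_a(e)$ is spanned by the monomials of degree $d$ in which $x$ has exponent less than $e$.

\begin{lemma}\label{lem:rectangle}
For all $1\le e,f\le s$ there is a connector $\Gamma$ with $W(\Gamma)_d=M_a(e)\cap M_b(f)$.
\end{lemma}

\begin{proof}
Call $e$ \emph{attainable} if some connector satisfies
\[
M_a(e)\cap M_b(1)\subset W(\Gamma)_d\subset M_a(e).
\]
To \emph{tie} a vertex $a$ to a panel with order $e$, join it to $d+1$ ports by copies of this connector. The spaces transmitted by these copies in degree $d$ have sum $M_a(e)$. Indeed, fix $i<e$. For each of the $d+1$ lines $\ell$ from $a$ to these ports, the sum contains a form with initial form $\ell^{d-i}$ at $a$. These powers span the binary forms of degree $d-i$, so the claim follows by induction on $i$.

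If $e$ and $f$ are attainable, tie $a$ and $b$ to one panel with these orders. By Lemma~\ref{lem:panel} this is the required connector. It remains to show that all orders are attainable. The order $s$ is attainable by Proposition~\ref{prop:full}. We claim:
\begin{equation}\label{eq:step}
\text{if $f$ is attainable, $t\ge1$, and $j=\lfloor(q-f)/t\rfloor<s$, then $s-j$ is attainable.}
\end{equation}
Tie $b$ to a panel with order $f$, and join $a$ to $t+1$ other ports by ordinary edges. Let $\ell_0,\ldots,\ell_t\in\R[y,z]$ be the lines of these edges. By Lemma~\ref{lem:panel}, this connector has
\[
W(\Gamma)_d=\langle\ell_0^q,\ldots,\ell_t^q\rangle_d\cap M_b(f).
\]
This space splits according to powers of $x$, and no power above $x^{s-1}$ occurs. The possible coefficients of $x^{s-1-l}$ are the binary forms of degree $q+l$ in
\[
\langle\ell_0^q,\ldots,\ell_t^q\rangle\cap\langle z^{q+l+1-f}\rangle .
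\]
By Lemma~\ref{lem:binary} this intersection is zero exactly when $(t+1)(l+1)+f\le q+l+1$, that is, when $l<j$. So at every generic placement $W(\Gamma)_d$ lies in $M_a(s-j)$ and contains a form involving $x^{s-j-1}$. Lemma~\ref{lem:saturate} now proves~\eqref{eq:step}.

Given $1\le j<s$, take $t=\lceil\mu/j\rceil$ and $f=q-tj$. Since $\mu\le tj<\mu+j$, we have $s-j<f\le s$. By~\eqref{eq:step} and induction on $j$, the order $s-j$ is attainable.
\end{proof}

\begin{proposition}\label{prop:bars}
\begin{enumerate}
\item For $1\le m\le s$ there is a connector with $W(\Gamma)_d=\langle\ell_{ab}^{d+1-m}\rangle_d$. We call it a \emph{bar of order $m$}. A bar of order one has $W(\Gamma)_k=0$ for $k<d$.
\item There is a full connector with $W(\Gamma)_k=0$ for all $k<d$. We call it \emph{sharp}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Join in parallel the connectors of Lemma~\ref{lem:rectangle} with $e+f=m+1$. Together they give the monomials $x^iy^jz^{d-i-j}$ with $i+j\le m-1$, as required. If $m=1$, the ideal $W(\Gamma)$ has dimension one in degree $d$, so it is zero in lower degrees.

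(2) Let $a$ and $b$ be ports of two disjoint panels. Join the panels by $\dim\tS_d$ bars of order one, using distinct further ports. The lines $\ell_i$ of these bars are generic, so their $d$th powers span $\tS_d$. Hence any $h\in(M_a\cap M_b)_k$ with $k\ge d$ can be written as $\sum g_i\ell_i^d$. Send $g_i\ell_i^d$ through the $i$th bar and use Lemma~\ref{lem:panel} in both panels. This shows that the connector is full. Conversely, any transmitted form is the sum of the forms sent through the bars, and these vanish if $k<d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: fat points from a flip}\label{sec:main}

Keep the notation of Section~\ref{sec:panels}. By~\eqref{eq:window} we have $\mu\ge2D+1$, so $s>D$. The first condition in~\eqref{eq:window} also forces $r\ge35$, so Theorem~\ref{thm:solid} applies. Put $t=\mu-1-D\ge0$.

\medskip\noindent\textbf{The construction.}
Take two panels $\Pi$ and $\Pi'$ built from sharp connectors. Identify two ports $c,c'$ of one with two ports of the other, so that $c,a,c'$ are consecutive ports of $\Pi$ and $c,b,c'$ are consecutive ports of $\Pi'$. Draw them with $a$ and $b$ on the outside and the remaining ports facing each other. Add the following, using different facing ports for different attachments except as indicated:
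\begin{itemize}
\item for $i=1,\ldots,n$, a bar of order $m_i$ from $\Pi$ to $\Pi'$, whose ends span a line $\ell_i$;
\item for each of $t$ further ports $p_1,\ldots,p_t$ of $\Pi$, a set of $d+1$ bars of order one from $p_j$ to different ports of $\Pi'$;
\item the four ordinary edges $ac,cb,bc',c'a$, bounding the outer face.
\end{itemize}
Call this plane graph $G$.

Next add paths of length two inside bounded faces until the graph is $2$-connected. Add further such paths, alongside existing inner edges, until $a,b,c,c'$ have the same degree. Every bounded face is now bounded by a cycle. Fill it with the triangulation from Theorem~\ref{thm:solid}. As the fillings have no chords, we obtain a simplicial triangulation $Q$ of the quadrilateral $acbc'$ containing neither diagonal. The four corners still have equal degrees.

Close up $Q$ to a sphere with two triangles, using either the edge $cc'$ or the edge $ab$. Let $\Delta$ and $\Delta'$, respectively, be generic closed vertex stars with these links. They have the same list of edge valences.

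\medskip\noindent\textbf{The ideal.}
The $d$th powers of the lines of the bars at $p_j$ generate $\fm_{p_j}^d$. Put
\[
\tI=M_c+M_{c'}+\sum_{j=1}^t\fm_{p_j}^d+\langle\ell_1^{d+1-m_1},\ldots,\ell_n^{d+1-m_n}\rangle .
\]
The points $P_{\ell_i}$ are generic and lie on none of the lines $L_c,L_{c'},L_{p_j}$. Realize $\calL$ at these points. Since $d-2s-t=D$, apolarity~\eqref{eq:apolar} gives
\begin{equation}\label{eq:perp}
(\tI_d)^\perp=L_c^sL_{c'}^sL_{p_1}\cdots L_{p_t}\cdot\calL .
\end{equation}
An element of $(\tI_{d+1})^\perp$ is divisible by $L_c^{s+1}L_{c'}^{s+1}\prod_jL_{p_j}^2$. This product has degree $2s+2\mu-2D>2s+\mu=d+1$. Therefore
\begin{equation}\label{eq:everything}
\tI_k=\tS_k\qquad\text{for all }k>d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Generic dimensions do not depend on the choice of generic placement, so we compute both with one placement of $Q$. For a diagonal $uv$, let $U_{uv}\subset(E_{uv})_k$ consist of those $h$ for which some flow on $Q$ has loads $h$ at $u$ and $-h$ at $v$, and is balanced elsewhere. Adding the edge $uv$ to $Q$ raises the dimension of the everywhere balanced flows by $\dim U_{uv}$. By Proposition~\ref{prop:flows},
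\[
\dim\hspl^r_k(\Delta)-\dim\hspl^r_k(\Delta')=\dim U_{cc'}-\dim U_{ab}.
\]

We make two observations. If $k\le d$, any flow on $Q$ balanced away from the corners is supported on $G$. Indeed, it vanishes inside each filling by Theorem~\ref{thm:solid}, and then on the added paths because $k<2q$. If $k\ge d$, then
\begin{equation}\label{eq:contain}
U_{cc'}=(E_{cc'})_k\qquad\text{and}\qquad U_{ab}\supset(E_{ab}\cap\tI)_k .
\end{equation}
The first statement is Lemma~\ref{lem:panel} for $\Pi$. For the second, write $h\in(E_{ab}\cap\tI)_k$ as a sum according to the definition of $\tI$. Pass the summands from $\Pi$ to $\Pi'$ through $c$, $c'$, and the bars, and apply Lemma~\ref{lem:panel} in each panel.

\smallskip\noindent\textbf{The case $k>d$.} By~\eqref{eq:everything} and~\eqref{eq:contain}, both $U_{cc'}$ and $U_{ab}$ have dimension $\dim\tS_{k-q}$.

\smallskip\noindent\textbf{The case $k<d$.} Sharp connectors and bars of order one put no load on their ends. Balance at the ends of the remaining bars then shows that these put no load on their ends either. Only the outer cycle is left. It consists of two paths of length two between the ends of either diagonal. Hence $U_{cc'}=U_{ab}=0$.

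\smallskip\noindent\textbf{The case $k=d$.} Let $h\in U_{ab}$, and restrict the corresponding flow to $\Pi$ together with the edges $ac$ and $ac'$. The loads of the restriction sum to zero. Those at $c$ and $c'$ lie in $M_c$ and $M_{c'}$, the one at $a$ is $h$, and the rest are transmitted by bars. So $h\in\tI_d$. By~\eqref{eq:contain}, $U_{ab}=(E_{ab}\cap\tI)_d$.

A form in~\eqref{eq:perp} that also annihilates $(E_{ab})_d$ has multiplicity at least $s$ at $P_{\ell_{ab}}$. None of the displayed linear factors vanishes there, and $s>D$. So the form is zero, and $(E_{ab}+\tI)_d=\tS_d$. Consequently
\[
\dim U_{cc'}-\dim U_{ab}=\dim(E_{ab})_d-\dim(E_{ab}\cap\tI)_d=\dim(\tS/\tI)_d=\dim\calL.\qedhere
\]
\end{proof}

\begin{remark}[Planar triangulations]\label{rem:planar}
Add to $G$ a vertex $o$ joined to $a$ and $c$, so that $aco$ is a face. Leave this face unfilled and delete it from both spheres. We obtain two triangulations of a triangle that differ by a flip. Their generic spaces $\spl^r_k$ differ in dimension by $\dim\calL$ for $k=d$ and have equal dimension otherwise.

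The proof is the same, except that balance is no longer required at $a,c,o$. For $k=d$ one sums the loads over $\Pi'$ and the edges $bc,bc'$ instead. For $k<d$ one finds $U_{ab}\subset(E_{ab}\cap E_{bc})_k=0$ and $U_{cc'}\subset(E_{cc'}\cap E_{ac'})_k=0$.
\end{remark}

\begin{remark}[Size]\label{rem:size}
For $D\ge1$ take $\mu=(D+2)^2$, $r=5\mu+D-1$, and $d=2r+1-\mu$. Then~\eqref{eq:window} holds and $s=4\mu+D$. The bars we use involve only orders $e\le D$ in Lemma~\ref{lem:rectangle}. Write $e=s-j-4\mu$ with $0\le j<D$. If $j>0$, then~\eqref{eq:step} with $f=s$ and $t=\lfloor\mu/j\rfloor$ attains $s-j$. Four uses of~\eqref{eq:step} with $t=1$ then attain $e$.

Thus our constructions are nested to bounded depth, and each level multiplies the size by a polynomial in $d+n$. Filling a face of length $l$ takes $O(l^2d^2)$ vertices, by the construction in the next section. So $r$ and the sizes of $\Delta$ and $\Delta'$ are polynomial in $D+n$.
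\end{remark}

\section{Proof of Theorem~\ref{thm:solid}: triangulations with only polynomial splines}\label{sec:solid}

In this section $r\ge4$ and $16d\le29r+9$, so $d<2q$. We may assume $d\ge q$. All flows have degree $d$. By semicontinuity of rank, it suffices to find one placement, not necessarily an embedding, for which the relevant flows vanish.

We start with a lemma that removes a vertex of degree three. It compares orders of vanishing at the two ends of an edge. Related arguments for a single edge appear in~\cite[Appendix~A]{DV} and~\cite{DY}.

\begin{lemma}\label{lem:eliminate}
Let $\ell_1,\ell_2,\ell_3$ be distinct lines through a point $w$. For $i=1,2$, let $v_i\ne w$ be a point of $\ell_i$ and let $h_i\in\langle\ell_i^q\rangle_d$. Suppose that $h_1+h_2\in\langle\ell_3^q\rangle$. Suppose also that $h_i$ lies in an ideal generated by the $q$th powers of at most $i+2$ lines through $v_i$, all different from $\ell_i$. Then $h_1=h_2=0$.
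\end{lemma}

\begin{proof}
If one of the forms is zero then so is the other, because $d<2q$. Suppose neither is. Let $n_i\ge q$ be the exact power of $\ell_i$ dividing $h_i$, and let $\rho_i$ be the order of $h_i$ at $v_i$. Let $\rho$ be the smaller of the orders of $h_1,h_2$ at $w$. The restriction of $h_i/\ell_i^{n_i}$ to $\ell_i$ is a nonzero form of degree $d-n_i$. Counting its zeros gives
\begin{equation}\label{eq:edge}
\rho+\rho_i\le d+n_i .
\end{equation}
Initial forms at $v_i$ and at $w$ give nontrivial relations among powers of binary linear forms. By Lemma~\ref{lem:binary},
\begin{gather*}
(\rho_i+1-n_i)+(i+2)(\rho_i-r)\ge\rho_i+2,\\
[\rho+1-n_1]_++[\rho+1-n_2]_++(\rho-r)\ge\rho+2 .
\end{gather*}
By~\eqref{eq:edge} we have $\rho_i+1-n_i\le d+1-\rho$ and $[\rho+1-n_i]_+\le\min\{\rho-r,\,d+1-\rho_i\}$. Therefore
\begin{align*}
2\rho_1&\ge3r+1+\rho-d, & \rho&\ge\rho_1+2r+1-d,\\
3\rho_2&\ge4r+1+\rho-d, & 2d&\ge r+\rho_1+\rho_2 .
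\end{align*}
The first row gives $\rho_1\ge5r+2-2d$ and $\rho\ge7r+3-3d$. The second then gives $3\rho_2\ge11r+4-4d$ and $16d\ge29r+10$, a contradiction.
\end{proof}

Removing vertices of degree three is not enough, because a triangulated $m$-gon with $N$ interior vertices has $3N+m-3$ interior edges. The next proposition disposes of the extra edges one at a time. We hide each one in a long straight path and then bend the path.

\begin{proposition}\label{prop:spiral}
Let $w_1,\ldots,w_m$ be distinct points, where $m\ge3$. For $2\le i\le m$ let $\calA_i$ be a set of at most four lines through $w_i$, with $|\calA_m|\le3$. There is a triangulation of the abstract polygon $w_1\cdots w_m$ without chords, and a placement of its interior vertices, with the following property. A flow on the interior edges is zero if it is balanced at the interior vertices and its load at $w_i$ lies in $\langle\lambda^q:\lambda\in\calA_i\rangle$ for $2\le i\le m$.
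\end{proposition}

\begin{proof}
For $m=3$ take a single triangle. Let $m\ge4$ and use induction.

\smallskip\noindent\textbf{A spiral.}
Let $K$ be a large multiple of $m$. For $j=m+1,\ldots,K$ add a vertex $w_j$ with three \emph{back edges}, to $w_{j-1}$, $w_{j-m+1}$, and $w_{j-m}$. This adds two triangles and leaves the polygon $w_{j-m+1}\cdots w_j$ to be filled. Finally add the edge $w_{K-2}w_K$, which is new since $m\ge4$. It leaves the $(m-1)$-gon
\[
w_{K-m+1}\cdots w_{K-2}\,w_K .
\]

Choose a general line $A$. Place the new vertices with $j\equiv0$ or $-2\pmod m$ at general points of $A$, and the others at general points of the plane. The edges $w_jw_{j-1}$ and $w_jw_{j-m+1}$ do not lie on $A$. They are not collinear with any other edge at either end, and they lie on no line of an $\calA_i$. The path
\[
P=(p_0,p_1,\ldots,p_{N+1})=(w_{3m-2},w_{4m-2},\ldots,w_{K-2},w_K,\ldots,w_{4m},w_{3m})
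\]
lies on $A$. Each of its vertices, including the two ends, has a back edge on $A$.

The edges drawn so far span three lines at $w_K$, and four lines at $w_i$ for $K-m+2\le i\le K-2$. Apply the inductive hypothesis with these sets of lines, and fill the $(m-1)$-gon with the resulting triangulation $T'$. This defines our triangulation.

\smallskip\noindent\textbf{The straight position.}
Choose coordinates with $A=\{y=0\}$ and $p_i=[\alpha_i:0:1]$. Describe a flow on the interior edges \emph{not in $P$} by its vector $g$ of cofactors $h_{uv}/\ell_{uv}^q$. Let $\Psi_0(g)$ list its loads at all interior vertices, with the loads at vertices of $P$ taken modulo $y^q$. Let $\calC$ consist of the interior edges of $T'$ and those back edges of the $w_j$ with $j>3m$ that are not in $P$. We claim that
\begin{equation}\label{eq:straight}
\Psi_0(g)=0\quad\Longrightarrow\quad g|_\calC=0 .
\end{equation}
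A load in $\langle y^q\rangle$ at a vertex of $P$ involves no new line, since a back edge there lies on $A$. So the flow vanishes inside $T'$ by the inductive hypothesis.

Now take $j=K,K-1,\ldots,3m+1$ in turn, assuming the flow vanishes on the back edges of all later vertices. Apart from the edge to $w_j$, only the three lines of its back edges are involved at $w_{j-1}$. At $w_{j-m+1}$ only its back edges and the edge to $w_{j-m+2}$ are involved, which gives four lines. By Lemma~\ref{lem:eliminate} the flow vanishes on $w_jw_{j-1}$ and $w_jw_{j-m+1}$. The third back edge either belongs to $P$, or carries zero by balance at $w_j$. This proves~\eqref{eq:straight}.

\smallskip\noindent\textbf{Bending the path.}
Choose general $\beta_1,\ldots,\beta_N$, put $\beta_0=\beta_{N+1}=0$, and let $\tilde p_i=[\alpha_i:\beta_i:1]$. Let $J$ be the set of indices $1\le i\le N$ with $p_i\ne w_K,w_{K-2}$. For large $K$, no nonzero form of degree $d-q$ vanishes at all $\tilde p_i$ with $i\in J$. Indeed, a nonzero form of this degree contains at most $d-q$ of the lines $x=\alpha_iz$. So if $|J|\ge\dim\tS_{d-q}+d-q$, we can choose points on different such lines one at a time, each imposing a new condition, until no form is left.

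Move $p_i$ to $[\alpha_i:\eps\beta_i:1]$, and let $\Psi_\eps$ be the corresponding map, still taken modulo $y^q$ on $P$. Every edge outside $P$ that meets $p_1,\ldots,p_N$ belongs to $\calC$. Hence $\|(\Psi_\eps-\Psi_0)g\|=O(\eps)\|g|_\calC\|$. By~\eqref{eq:straight}, $g|_\calC$ is a linear function of $\Psi_0(g)$. So there is a constant $C$ such that for all small $\eps>0$,
\begin{equation}\label{eq:uniform}
\|g|_\calC\|\le C\,\|\Psi_\eps(g)\| .
\end{equation}

Consider a flow on \emph{all} interior edges that is balanced at the interior vertices. Let $h_i$ be its value on $p_ip_{i+1}$, and let $g$ describe the rest. We claim that all $h_i$ vanish when $\eps$ is small. If not, take such flows for a sequence $\eps\to0$, and put
\[
\tilde h_i(x,y,z)=h_i(x,\eps y,z),\qquad\text{scaled so that }\max_i\|\tilde h_i\|=1 .
\]
The form $\tilde h_i$ is divisible by $\tilde\ell_i^{\,q}$, where $\tilde\ell_i$ is the fixed line through $\tilde p_i$ and $\tilde p_{i+1}$. After passing to a subsequence, $\tilde h_i\to H_i$, and the $H_i$ are not all zero.

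The terms of $h_i$ of degree at most $r$ in $y$ are $O(\eps^{-r})$. So balance gives $\Psi_\eps(g)=O(\eps^{-r})$. By~\eqref{eq:uniform} and balance at $p_i$, we get $h_i-h_{i-1}=O(\eps^{-r})$ for $1\le i\le N$. The coefficient of $y^j$ in $\tilde h_i-\tilde h_{i-1}$ is thus $O(\eps^{j-r})$, which tends to zero for $j\ge q$. It follows that
\[
\psi=\partial^qH_i/\partial y^q\in\tS_{d-q}
\]
does not depend on $i$.

For $i\in J$, the moved vertex $p_i$ has six edges, on six distinct lines. Their $q$th powers are linearly independent because $q\ge5$. Balance therefore forces $h_i$ to have order at least $q+1$ at $p_i$. So $H_i$ has order at least $q+1$ at $\tilde p_i$, and $\psi(\tilde p_i)=0$. Hence $\psi=0$. But $\tilde\ell_i$ involves $y$, as $\alpha_i\ne\alpha_{i+1}$, so every nonzero multiple of $\tilde\ell_i^{\,q}$ has degree at least $q$ in $y$. Thus all $H_i$ vanish, a contradiction.

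\smallskip\noindent\textbf{The remaining vertices.}
Fix a small $\eps>0$ and a flow as in the statement. It vanishes on $P$, and then on $\calC$ by~\eqref{eq:uniform}. Apply Lemma~\ref{lem:eliminate} at $w_j$ for $j=3m,\ldots,m+1$ in turn; these vertices have not moved. The count of lines is as before, with $\calA_m$ in place of the back edges at $w_m$, and with only $\calA_i$ involved at $w_i$ for $2\le i<m$. Balance at $w_j$ disposes of the third back edge each time. So the flow is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solid}]
Let $v_1,\ldots,v_n$ be the boundary vertices, indexed cyclically. Add vertices $u_i$ joined to $v_i,v_{i+1}$, and vertices $t_i$ joined to $u_{i-1},v_i,u_i$. Place all of these generically. The $2n$-gon $u_1t_2u_2\cdots t_nu_nt_1$ remains to be filled, and its vertices lie alternately on four and three edges. Fill it by Proposition~\ref{prop:spiral}, taking the lines of these edges as the sets $\calA_i$. The resulting triangulation $\Omega_n$ has no chord, and each $v_i$ lies on three interior edges.

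Take a flow on the interior edges that is balanced at the interior vertices. It vanishes inside the $2n$-gon. Lemma~\ref{lem:eliminate}, applied at $t_i$ with the neighbors $u_{i-1}$ and $u_i$, shows that it vanishes on the edges at each $t_i$. Only two edges remain at each $u_i$, so the flow is zero. The same then holds for generic placements, and Proposition~\ref{prop:flows} completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

The stars of Theorem~\ref{thm:main} are large, but the formulas asked about in~\cite{DV} already fail on small ones. In the first two examples $r=6$ and $d=11$, so $\binom{d+2}{2}=78$. Put $\sigma(n)=\sum_{j\ge1}[7+j-nj]_+$. Its values for $n=3,\ldots,7$ are $9,5,3,2,1$, and it vanishes for $n\ge8$. To \emph{split} a triangle is to insert a vertex joined to its three corners.

\subsection{A generic closed vertex star}
For these $r$ and $d$ the lower bound of~\cite{DV} is
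\[
\LB=66-5f+\sum_v\sigma(\deg v),
\]
where $f$ is the number of vertices $v$ of the link. Start from the bipyramid over an octagon and split all $16$ faces. There are $16$ vertices of degree three and $10$ of degree at least eight, so $\LB=80$.

Let $z$ be a vertex of degree three. Split a triangle at $z$ by a vertex $z'$, and then split a triangle containing the edge $zz'$. The vertex $z$ and the two new vertices have degrees $5,4,3$, and now
\[
\LB=66-5\cdot 28+15\cdot9+3+5+9=78 .
\]
The new graph contains the old one, so it has at least as many balanced flows. For the corresponding generic star $\Delta$, with $28$ interior edges, we get
\[
\dim\hspl^6_{11}(\Delta)\ge80>78=\max\bigl\{\tbinom{13}{2},\LB(\Delta,11,6)\bigr\}.
\]
This answers~\cite[Question~7.1]{DV} negatively.

\subsection{A generic planar triangulation}
For a generic triangulation of a triangle with $f$ interior vertices, Schumaker's bound is $78-5f+\sum_v\sigma(\deg v)$, summed over the interior vertices. Take one face of the same bipyramid as the outer face and split the other $15$. Then $f=22$ and the bound is $103$. Two further splits as above lower the bound to $101$, while the dimension remains at least $103$. This triangulation has no chord, and no boundary vertex lies in only two triangles. So the equality in~\cite[Question~7.2]{DV} also fails.

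\subsection{A special linear system}
The smallest pair allowed by~\eqref{eq:window} is $r=35$, $d=64$, and it admits $D\le3$. Two double points impose six conditions on the six coefficients of a conic, yet $\calL(2;2,2)$ contains the double line. Theorem~\ref{thm:main} turns this unexpected conic into a flip that changes the generic dimension of $\spl^{35}_k$ by exactly one for every $k\ge64$.

\section{Concluding remarks}\label{sec:concluding}

We have shown that any determination of the generic dimension of tetrahedral splines in large degree, valid for all $r$, also determines the dimension of every linear system of plane curves with general fat base points. We have not computed the generic dimension, and we prove no new case of SHGH. In our reduction $r$ grows with $D$, so a fixed $r$ captures only linear systems of bounded degree. This leaves the following open.

\begin{question}
For fixed $r$, can the generic dimension of $\hspl^r_d(\Delta)$ be computed from the link of $\Delta$ in deterministic polynomial time?
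\end{question}

We do not expect the constant $29/16$ in Theorem~\ref{thm:solid} to be optimal. In a large triangulation with vertices of degree six, each vertex contributes about $(d-r)(d-2r)+r^2/10$ to Schumaker's bound. The larger root of this expression is $d=\delta r$, where $\delta=(3+\sqrt{3/5})/2\approx1.887$.

\begin{question}
Let $c<\delta$. Does Theorem~\ref{thm:solid} hold for $d\le cr$ and all large $r$? If instead $c>\delta$, is Schumaker's bound exact on generic triangulations for $d\ge cr$ and all large $r$?
\end{question}

\end{document}
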